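\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\title{Faster Approximation Schemes for Budgeted Matching\\ and Budgeted Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budgeted matching and budgeted matroid intersection admit efficient polynomial-time approximation schemes [Doron-Arad, Kulik and Shachnai (ICALP 2023)]. We improve the dependence of both schemes on the error parameter $\eps$. For budgeted matching we give a randomized scheme with dependence $2^{O(1/\eps)}$; the best previous bound was $2^{O(\eps^{-1}\log(1/\eps))}$. For budgeted matroid intersection we reduce the dependence from doubly exponential to $2^{\tilde O(\eps^{-2})}$, deterministically, and show that $2^{\Omega(1/\eps)}$ is necessary.

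For a single linear matroid we obtain a deterministic scheme with quasi-polynomial dependence, $2^{O(\log^3(1/\eps))}$. The same method approximates the constrained minimum spanning tree problem within $1+\eps$, with no violation of the budget, in time quasi-polynomial in the input size and $1/\eps$. Whether budgeted matching has an FPTAS remains open.
\end{abstract}

\section{Introduction}

Let $E$ be a ground set with a family $\mathcal M$ of \emph{feasible} subsets, costs and profits $c,p:E\to\mathbb Q_{\ge0}$, and a budget $\beta\ge 0$. A \emph{solution} is a feasible set of cost at most $\beta$, and we wish to solve
\begin{equation}\label{eq:problem}
\max\ p(S)\quad\text{s.t.}\quad S\in\mathcal M,\ c(S)\le\beta .
\end{equation}
In \emph{budgeted matching} (BM), the feasible sets are the matchings of a graph. In \emph{budgeted matroid intersection} (BI), they are the common independent sets of two matroids given by independence oracles. When the two matroids coincide, the problem is called \emph{budgeted matroid independent set}. All three problems contain knapsack.

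We write $\OPT$ for the optimum of an instance $I$, and $|I|$ for its encoding size. An \emph{approximation scheme} receives $I$ and $0<\eps<\frac12$ and returns a solution of profit at least $(1-\eps)\OPT$. It is an EPTAS if it runs in time $f(1/\eps)\cdot\poly(|I|)$, and an FPTAS if, in addition, $f$ is a polynomial. A \emph{randomized} scheme must always return a solution, and must meet the profit guarantee with probability at least $\frac12$.

Doron-Arad, Kulik and Shachnai~\cite{DKS23} gave the first EPTAS for BM and for BI. Their function $f$ is $2^{O(\eps^{-2}\log(1/\eps))}$ for BM, and $q^{O(q/\eps)}$ with $q=\lceil\eps^{-1/\eps}\rceil$ for BI. The bound for BM was later lowered to $2^{O(\eps^{-1}\log(1/\eps))}$~\cite{DSST25}. We improve the bounds for both problems.

\begin{theorem}\label{thm:BM}
Budgeted matching has a randomized EPTAS with running time $2^{O(1/\eps)}\cdot\poly(|I|)$.
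\end{theorem}

\begin{theorem}\label{thm:BI}
Budgeted matroid intersection has a deterministic EPTAS with running time $2^{O(\eps^{-2}\log^8(1/\eps))}\cdot\poly(|I|)$.
\end{theorem}

A short oracle argument shows that the correct dependence for BI is exponential in a polynomial of $1/\eps$.

\begin{theorem}\label{thm:LB}
No randomized approximation scheme for budgeted matroid intersection runs in time $2^{o(1/\eps)}\cdot\poly(|I|)$, even if one of the matroids is a partition matroid.
\end{theorem}

The authors of~\cite{DKS23} single out the case of one graphic matroid, for which an FPTAS is not known. Here we reach quasi-polynomial time, for every \emph{linear} matroid, that is, a matroid given by a matrix over $\mathbb Q$ or over a finite field. In the \emph{constrained minimum spanning tree} problem (CST), each of the $m$ edges of a graph has a non-negative length and cost, and we seek a shortest spanning tree of cost at most $\beta$.

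\begin{theorem}\label{thm:linear}
Budgeted matroid independent set on linear matroids has a deterministic EPTAS with running time $2^{O(\log^3(1/\eps))}\cdot\poly(|I|)$. For CST, a tree that respects the budget and has length at most $(1+\eps)\OPT$ can be found deterministically in time $m^{O(\log m\cdot\log(m/\eps))}\cdot\poly(|I|)$.
\end{theorem}

\subsection{Related Work}

Polynomial-time approximation schemes for BM and BI are due to Berger et al.~\cite{BBGS11}; see~\cite{CVZ11,GRSZ14} for several budgets. The schemes of~\cite{DKS23} enumerate the profitable elements of a solution within a small \emph{representative set}. Doron-Arad, Shachnai, Shmerler and Talgam-Cohen~\cite{DSST25} refined this method and obtained the dependence $2^{O(\eps^{-1}\log(1/\eps))}$ for BM and for a single matroid. Huang, Kakimura, Kobayashi and Terao~\cite{HKKT26} gave smaller kernels, and with them faster schemes, when all but one of the matroids belong to restricted classes. For two arbitrary matroids, the branching technique of Huang and Ward~\cite{HW23} can be combined with the representative set method to give $2^{O(\eps^{-3})}$ (see the remark after Lemma~\ref{lem:replace}). We have not seen that bound in print, and Theorem~\ref{thm:BI} improves on it as well.

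For CST, Ravi and Goemans~\cite{RG96} gave a PTAS and Hassin and Levin~\cite{HL04} an EPTAS. Their technique was recently extended to all variants of single-matroid optimization with a linear constraint, with dependence $(1/\eps)^{O(1/\eps)}$~\cite{DSS26}. An FPTAS is known for laminar matroids~\cite{DKS23lam}, and for CST if the budget may be exceeded~\cite{HCP04}. For a general matroid there is no FPTAS~\cite{DKS24}. Algebraic algorithms find a basis of prescribed weight in a linear matroid in pseudo-polynomial time~\cite{CGM92}, but, as noted in~\cite{ERW24}, they do not optimize an additional arbitrary objective. To our knowledge, all earlier schemes that respect the budget for graphic or linear matroids are exponential in $1/\eps$.

\subsection{Contribution and Techniques}

Call an element profitable if its profit exceeds roughly $\eps\cdot\OPT$. The representative set method replaces each of the up to $1/\eps$ profitable elements of an optimal solution, so each replacement has to be almost lossless. For BM and BI we leave most of these elements undetermined. We use the fact that they \emph{can} be replaced, at a moderate loss, and carry out only a few replacements. These create slack in the budget, and the slack pays for rounding errors.

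For BM, $O(1/\eps)$ guessed bits assign a \emph{base cost} to the profitable edges. Replacing the one edge that exceeds its base cost the most saves enough to round all remaining costs. What is left is an exact matching problem.

For BI we guess two kinds of elements: those lying in known flats of small rank, and those from rare profit classes. The other profit classes are signed sums of $O(\log(1/\eps))$ basic ones. Hence a linear program with few side constraints controls them, and its rounding errors can be repaired with few replacements. The pigeonhole argument behind the basic classes is the standard one for dissociated sets~\cite{TV06}. Our rounding lemma is in the spirit of the patching arguments in~\cite{BBGS11,GRSZ14}, and uses repeated halving as in algorithms for necklace splitting~\cite{AG21}.

For linear matroids we compute a cheapest basis of every weight in quasi-polynomial time. We show that all subsets of logarithmic size of such a basis belong to one small representative family, in the sense of~\cite{Lov77,FLPS16}. A simple instance of the container method~\cite{KW82,BMS15,ST15} then confines the basis to one of few sets of size at most $\frac32$ times the rank. Passing to the dual matroid allows us to repeat this step.

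\medskip\noindent
{\bf Organization of the paper:} Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:BM}, \ref{sec:BI} and~\ref{sec:linear} prove Theorems~\ref{thm:BM}, \ref{thm:BI} and~\ref{thm:linear}, respectively. Section~\ref{sec:discussion} lists what remains open. The rounding lemma and Theorem~\ref{thm:LB} are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ by $A+e$ and $A-e$. For $f,x\in\mathbb R^E$ and $A\subseteq E$, let $f(A)=\sum_{e\in A}f_e$ and $f(x)=\sum_ef_ex_e$. The incidence vector of $A$ is $\one_A$. Logarithms are binary.

\subsection{Matching and Matroids}

We use the following form of the exact matching algorithm. It follows from the version for perfect matchings by adding a clique of $n$ vertices joined to all others, where all new edges have weight zero.

\begin{lemma}[\cite{MVV87,CGM92}]\label{lem:MVV}
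Given an $n$-vertex graph with edge weights in $\{0,\dots,W\}$ and a target $t$, a randomized algorithm running in time $\poly(n,W)$ finds a matching of weight exactly $t$ with probability at least $\frac12$, if one exists.
\end{lemma}

For matroid terminology see~\cite{Sch03}. The two matroids of a BI instance are $M_1$ and $M_2$, with span operators $\spn_1$ and $\spn_2$. We write $M/F$ for contraction, $M|F$ for restriction, and $P(M)$ for the independent set polytope.

\begin{lemma}\label{lem:insert}
Let $X$ be a common independent set, $Y\subseteq X$, and $a\notin\spn_1(Y)\cup\spn_2(Y)$. Then $X+a$ can be made common independent by deleting at most two elements of $X\setminus(Y+a)$.
\end{lemma}
\begin{proof}
In each matroid, $X+a$ contains at most one circuit, and this circuit is not contained in the independent set $Y+a$. Delete one of its elements outside $Y+a$.
\end{proof}

\subsection{Instance Definition}

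We discard every element $e$ for which $\{e\}$ is not a solution, and assume $\OPT>0$. After computing a $\frac12$-approximation~\cite{BBGS11} and scaling the profits, we have $\frac12\le\OPT\le1$. From now on $\eps=1/k$, where $k$ is an integer larger than a suitable constant. We bound additive errors, and rescale $\eps$ at the end.

An element is \emph{profitable} if $p(e)>\eps$, and $H$ is the set of profitable elements. It is partitioned into the \emph{classes}
\[
K_j=\{e\in E\mid j\eps<p(e)\le(j+1)\eps\},\qquad j=1,\dots,k-1 .
\]
Every solution $S$ satisfies
\begin{equation}\label{eq:count}
\sum_j j\cdot|S\cap K_j|\le k .
\end{equation}
In particular, $|S\cap H|\le k$, and $S$ meets at most $\sqrt{2k}$ classes. Each class splits into $k$ \emph{fine classes}, of the form $\{e\mid t\eps^2<p(e)\le(t+1)\eps^2\}$ with integer $t$.

To \emph{guess} an object means to try all its possible values. A branch is abandoned if one of its steps cannot be carried out or it exceeds the stated number of guesses. The algorithm returns the best solution found on any branch, so it suffices to analyze the branch on which all guesses are correct.

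\section{The Algorithm for Matching Constraints}\label{sec:BM}

Fix a BM instance on a graph with $n$ vertices, and an optimal solution $S$. Let $Z$ be the set of endpoints of the edges in $S\cap H$, so $|Z|\le2k$. For $u\in Z$, let $j(u)$ be the index of the class containing the edge of $S$ at $u$. The following procedure discovers a subset $D$ of $Z$, together with cheap alternatives for the profitable edges of $S$ that are not inside $D$.

\medskip\noindent{\bf Algorithm \textsf{Locate}.} Start with $D=\emptyset$.
\begin{enumerate}
\item For $j=1,\dots,k-1$, repeat the following while some edge of $K_j$ has no endpoint in $D$. Take a cheapest such edge $a$, and guess which of its endpoints lie in $Z$. If there are any, add them to $D$. Otherwise set $a_j=a$ and proceed to the next $j$.
\item Process every vertex $u\in D$ once, including vertices added during this step. Guess $j(u)$, and repeat the following while some edge $uv\in K_{j(u)}$ has $v\notin D$. Take a cheapest such edge, and guess whether $v\in Z$. If so, add $v$ to $D$. Otherwise set $a_u=uv$ and proceed to the next vertex.
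\end{enumerate}

\begin{lemma}\label{lem:locate}
The correct guesses in \textsf{Locate} can be encoded by $O(k)$ bits. For these guesses, the final set $D$ satisfies $D\subseteq Z$ and the following.
\begin{enumerate}
\item If some edge of $S\cap K_j$ has no endpoint in $D$, then $a_j$ is defined and has no endpoint in $Z$. No edge of $K_j$ disjoint from $D$ is cheaper than $a_j$.
\item If the edge of $S$ at $u\in D$ has its other endpoint outside $D$, then $a_u=uv$ is defined and $v\notin Z$. No edge of $K_{j(u)}$ from $u$ to a vertex outside $D$ is cheaper than $a_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each guess about membership in $Z$ either enlarges $D$, or finishes a class or a vertex. Hence there are at most $5k$ such guesses, of at most two bits each. We write the numbers $j(u)$ in unary; their sum is at most $2k$ by~\eqref{eq:count}.

Since $D$ only grows, an edge that is eligible for a loop with respect to the final $D$ was eligible throughout that loop. In both cases $S$ contains such an edge. Thus the loop ends by defining $a_j$ or $a_u$, and this edge is no more expensive than any edge eligible at the end.
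\end{proof}

We next guess the set $U$ of vertices in $D$ whose edge in $S$ leaves $D$. We also guess, for each $j$, the number $n_j$ of edges in $S\cap K_j$ disjoint from $D$. With the $n_j$ written in unary, this takes $O(k)$ further bits.

Let $S_{\rm in}$ be the set of edges of $S$ with both endpoints in $D$. It is a perfect matching of $D\setminus U$. Guess the value $\sum_{e\in S_{\rm in}}\lfloor p(e)/\eps^2\rfloor\le k^2$. Dynamic programming over the subsets of $D\setminus U$ finds, in time $2^{O(k)}\poly(|I|)$, a cheapest perfect matching $F$ of $D\setminus U$ with this value. As $|S_{\rm in}|\le k$,
\begin{equation}\label{eq:inner}
c(F)\le c(S_{\rm in}),\qquad p(F)\ge p(S_{\rm in})-\eps .
\end{equation}

It remains to find a substitute for $S_0=S\setminus S_{\rm in}$. Let $G'$ be the graph formed by the following edges, each with a \emph{type} and a \emph{base cost}.
\begin{itemize}
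\item Type $0$: the non-profitable edges disjoint from $D$, with base cost $0$.
\item Type $j$, for each $j$ with $n_j>0$: the edges of $K_j$ disjoint from $D$, with base cost $c(a_j)$.
\item Type $u$, for each $u\in U$: the edges $uv\in K_{j(u)}$ with $v\notin D$, with base cost $c(a_u)$.
\end{itemize}
The \emph{excess} $\ex(e)$ is $c(e)$ minus the base cost of $e$. By Lemma~\ref{lem:locate} all excesses are non-negative, and $a_j$ and $a_u$ are edges of types $j$ and $u$ with excess zero. A matching of $G'$ is \emph{regular} if it has $n_j$ edges of each type $j\ge1$ and one edge of each type $u\in U$. The matching $S_0$ is regular, and all regular matchings have the same total base cost.

Guess the largest excess $\sigma$ of an edge in $S_0$, with $\sigma=0$ if $S_0$ is empty. Delete from $G'$ all edges of larger excess.

\begin{lemma}\label{lem:slack}
There is a regular matching $S_1$ with $\ex(S_1)\le\ex(S_0)-\sigma$ and $p(S_1)\ge p(S_0)-3\eps$.
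\end{lemma}
\begin{proof}
If $\sigma=0$, take $S_0$. Otherwise let $e\in S_0$ have excess $\sigma$. If $e$ has type $0$, delete it. If not, replace it by the edge $a_j$ or $a_u$ of its type. This loses at most $\eps$, since both edges lie in one class. The endpoints of the new edge, other than $u$, are outside $Z$. Hence it meets at most two other edges of $S_0$, both of type $0$, and we delete these.
\end{proof}

\begin{lemma}\label{lem:find}
In time $2^{O(k)}\poly(|I|)$ we can compute a list of matchings that, with probability at least $\frac12$, contains a regular matching $X$ with $c(X)\le c(S_0)$ and $p(X)\ge p(S_0)-4\eps$.
\end{lemma}
\begin{proof}
Let $\hat p(e)=\lfloor np(e)/\eps\rfloor$ and $\hat c(e)=\lceil n\cdot\ex(e)/\sigma\rceil$, with $\hat c\equiv0$ if $\sigma=0$. These integers are at most $nk$ and $n$, respectively. Suppose $X$ is regular, $\hat c(X)=\hat c(S_1)$ and $\hat p(X)=\hat p(S_1)$. A matching has fewer than $n$ edges, so
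\[
\ex(X)\le\frac\sigma n\,\hat c(S_1)\le\ex(S_1)+\sigma\le\ex(S_0),\qquad
p(X)\ge\frac\eps n\,\hat p(S_1)\ge p(S_1)-\eps .
\]
Since $X$ and $S_0$ have the same base cost, $X$ is as required.

To find such an $X$, guess $\hat c(S_1)$ and $\hat p(S_1)$, and express regularity by three further equations. Let $j_1,\dots,j_h$ be the indices with $n_j>0$, so $h\le\sqrt{2k}$. We require that
\begin{itemize}
\item the number of edges with a type in $U$ is $|U|$;
\item the number of edges with a type in $\{j_1,\dots,j_h\}$ is $\sum_jn_j$;
\item giving weight $(k+1)^i$ to type $j_i$, the total weight is $\sum_i(k+1)^in_{j_i}$.
\end{itemize}
The first equation says that every $u\in U$ is covered. The second bounds the count of each type $j_i$ by $k$, and then the third determines these counts. All five equations have non-negative integer coefficients bounded by $nk(k+1)^h$. Writing them as the five digits of one number in a large enough base gives a single equation with coefficients at most $2^{O(k)}\poly(n)$. It is satisfied by $S_1$, and we apply Lemma~\ref{lem:MVV}.
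\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:BM}:}
The graph $G'$ has no edge meeting $D\setminus U$, so $F\cup X$ is a matching. By~\eqref{eq:inner} and Lemma~\ref{lem:find}, its cost is at most $c(S)\le\beta$ and its profit is at least $\OPT-5\eps\ge(1-10\eps)\OPT$. There are $2^{O(k)}\poly(|I|)$ branches, each taking time $2^{O(k)}\poly(|I|)$. Rescaling $\eps$ by a constant completes the proof.\qed

\section{The Algorithm for Matroid Intersection Constraints}\label{sec:BI}

Lemma~\ref{lem:MVV} has no analogue for general matroids, so we use linear programming in its place. The following rounding lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Let $x$ lie on a face of dimension at most $\mu$ of $P(M_1)\cap P(M_2)$, where $\mu\ge1$, and let $f_1,\dots,f_\mu\in\mathbb Q^E$. Let $\varphi\in[0,1]^E$ and $\Phi\ge2$ satisfy $\varphi(x)\le\Phi$. In polynomial time we can find a common independent set $X$ and a vector $u\ge0$ such that
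\[
f_i(\one_X+u)=f_i(x)\ \text{ for all } i,\qquad\text{and}\qquad\varphi(u)=O(\mu\log\Phi).
\]
\end{lemma}

We will apply it with $\mu\le4\log k+2$ and $\Phi=2k$. Fix an integer $r=\Theta(\log^2k)$ that bounds $\varphi(u)$ for these parameters. As $k$ is large, $(2\log k+1)r\le k$.

\subsection{Pools and Exchange Sets}

For each $j$, scan $K_j$ in order of non-decreasing cost and greedily build a common independent set $A_j$, the \emph{pool} of class $j$. Stop as soon as $|A_j|=7k$, and let $\gamma_j$ be the cost of the last element added. If this size is never reached, let $\gamma_j=\infty$.

An element $e\in K_j$ is \emph{cheap} if $c(e)<\gamma_j$. Every cheap element of $K_j$ was scanned, and therefore lies in $\spn_1(A_j)\cup\spn_2(A_j)$. Define $\bar c(e)=\max\{c(e),\gamma_j\}$ for $e\in K_j$, and $\bar c(e)=c(e)$ for $e\notin H$.

\begin{lemma}\label{lem:pool}
Let $\gamma_j<\infty$, and let $X$ be a common independent set with $|X\cap H|\le3k$. In polynomial time we can add to $X$ a new element $a\in K_j$ with $\bar c(a)=\gamma_j$, and restore independence by deleting at most two non-profitable elements.
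\end{lemma}
\begin{proof}
The pool is independent in both matroids, so each of the sets $\spn_i(X\cap H)$ contains at most $3k$ of its $7k$ elements. Choose $a\in A_j$ outside both, and apply Lemma~\ref{lem:insert} with $Y=X\cap H$.
\end{proof}

We refer to this operation as an \emph{insertion} into class $j$. It increases $\bar c$ by at most $\gamma_j$, and increases the profit by at least $(j-2)\eps$.

The next lemma uses the branching idea of~\cite{HW23,DKS23}. The point for us is that the tree is much smaller when the candidates have small rank.

\begin{lemma}\label{lem:replace}
Let $K$ be a subset of a fine class, $0<\theta\le\eps$, and $q=\lceil1/\theta\rceil$. Let $N=2^{2q+1}$; if $K$ has rank at most $\rho$ in one of the matroids, we may instead take $N=(2q+1)^{\rho+1}$. In time $N\cdot\poly(|I|)$ we can compute a set $X\subseteq K$ with $|X|\le N$ and the following property.

For every solution $S$ and every $b\in S\cap K$, there are $a\in X\setminus(S-b)$ and a solution $S'$ with
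\[
S'\cap H=(S\cap H)-b+a\qquad\text{and}\qquad p(S')\ge p(S)-\eps^2-2\theta .
\]
\end{lemma}
\begin{proof}
We build a tree whose nodes are pairs $(Z_1,Z_2)$, with $Z_i$ independent in $M_i$. The root is $(\emptyset,\emptyset)$. At a node, take a cheapest element $a$ of $K\setminus(\spn_1(Z_1)\cup\spn_2(Z_2))$, if there is one, and put it in $X$. Create the children $(Z_1+a,Z_2)$ and $(Z_1,Z_2+a)$, omitting a child if its enlarged set has more than $q$ elements. The depth is at most $2q$. If $K$ has rank at most $\rho$ in $M_i$, then $Z_i$ is enlarged at most $\rho$ times on each path from the root. This gives both bounds on the number of nodes.

Let $Y=\{e\in S-b\mid p(e)>\theta\}$, so $|Y|\le q$. Walk down from the root, maintaining $Z_i\subseteq\spn_i(Y)$ for $i=1,2$. At every node visited, $b$ is a candidate, so the chosen element $a$ exists and $c(a)\le c(b)$. If $a\in\spn_i(Y)$ for some $i$, move to the child that enlarges $Z_i$; it exists because $Z_i+a$ is an independent subset of $\spn_i(Y)$.

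The walk must therefore stop at an element $a$ outside both spans. Since $a$ is profitable and $a\notin Y$, we have $a\notin S-b$. Apply Lemma~\ref{lem:insert} to $S-b$ and $Y$. The deleted elements have profit at most $\theta$, and $p(a)\ge p(b)-\eps^2$.
\end{proof}

Applying Lemma~\ref{lem:replace} with $\theta=\eps^2$ to all profitable elements of an optimal solution gives a representative set of size $2^{O(k^2)}$, and hence the bound $2^{O(k^3)}$ mentioned in the introduction. We apply it more selectively.

\begin{lemma}\label{lem:structure}
In time $2^{O(k^2\log^2k)}\poly(|I|)$ we can list a family of subsets of $H$ such that one member $F$ is contained in a solution $S$ with the following properties.
\begin{enumerate}
\item $p(S)\ge\OPT-O(r\eps)$.
\item No element of $S\setminus F$ is cheap.
\item Every class contains either no element of $S\setminus F$, or at least $3r$ of them.
\end{enumerate}
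\end{lemma}
\begin{proof}
Let $R_1$ be the union of the sets given by Lemma~\ref{lem:replace} with $\theta=\eps^2$ and $K=K'\cap\spn_i(A_j)$, over all $j$, all fine classes $K'\subseteq K_j$, and $i=1,2$. Each such $K$ has rank at most $7k$ in $M_i$, so $|R_1|=2^{O(k\log k)}$. Let $R_2$ be the union of the sets given by the lemma with $\theta=\eps/\sqrt k$, over all fine classes $K$. Then $|R_2|=2^{O(k^{3/2})}$. We list all unions of at most $k$ elements of $R_1$ and at most $3r\sqrt{2k}$ elements of $R_2$. There are $2^{O(rk^2)}$ of them.

Start with an optimal solution $S$ and $F=\emptyset$. While $S\setminus F$ has a cheap element, replace it by an element of $R_1$ using Lemma~\ref{lem:replace}, and put the replacement in $F$. This happens at most $k$ times, and each step loses at most $3\eps^2$.

Now consider the classes containing fewer than $3r$ elements of $S\setminus F$. As $S$ meets at most $\sqrt{2k}$ classes, together they contain at most $3r\sqrt{2k}$ elements of $S\setminus F$. Replace each of these by an element of $R_2$, and put the replacement in $F$. Each step loses at most $3\eps/\sqrt k$, which is $O(r\eps)$ in total.
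\end{proof}

\subsection{The Linear Program}

Let $F$ and $S$ be as in Lemma~\ref{lem:structure}. We guess $F$, and the set $J$ of indices of the classes that meet $S\setminus F$. Note that $\gamma_j<\infty$ for $j\in J$, and that $\bar c(S\setminus F)=c(S\setminus F)$.

Choose an inclusion-wise maximal $J_0\subseteq J$ all of whose subsets have distinct sums, and let $d=|J_0|$. There are at most $k^2$ possible sums, so $d\le2\log k$. By maximality, every $j\in J$ can be written as
\[
j=\sum_{i\in J_0}s_i(j)\cdot i\qquad\text{with } s_i(j)\in\{-1,0,1\}.
\]
For $j\in J_0$ we use the trivial representation $j=j$. The representations can be found in time $\poly(k)$.

Let $E'=\big((E\setminus H)\cup\bigcup_{j\in J}K_j\big)\setminus F$. For $v\in\mathbb R^{E'}$ and $i\in J_0$ define $s_i(v)=\sum_{j\in J}s_i(j)\,v(K_j)$, where $v(K_j)$ stands for $v(K_j\cap E')$. Then
\begin{equation}\label{eq:lin}
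\sum_{j\in J}j\cdot v(K_j)=\sum_{i\in J_0}i\cdot s_i(v).
\end{equation}
The thresholds $\gamma_j$ need not obey the same linear relations as the indices. Let $\delta\ge0$ be the smallest non-negative number such that
\begin{equation}\label{eq:delta}
\gamma_j\ge\sum_{i\in J_0}s_i(j)\,\gamma_i-\delta\qquad\text{for all } j\in J .
\end{equation}
A positive $\delta$ causes an error when we round. The next lemma shows that it also provides the slack needed to absorb this error.

\begin{lemma}\label{lem:slackBI}
There is a solution $F\cup S'$ with $S'\subseteq E'$ such that $|S'\cap K_i|\ge2r$ for all $i\in J_0$,
\[
\bar c(S')\le\beta-c(F)-r\delta,\qquad\text{and}\qquad p(F\cup S')\ge p(S)-(3d+2)r\eps .
\]
\end{lemma}
\begin{proof}
If $\delta=0$, take $S'=S\setminus F$. Otherwise, let $j$ attain equality in~\eqref{eq:delta}. For every $i\in J_0$ with $s_i(j)=1$, delete from $S$ some $r$ elements of $K_i\setminus F$. Then make $r$ insertions into class $j$, and $r$ insertions into every class $i$ with $s_i(j)=-1$. Lemma~\ref{lem:pool} applies, since there are never more than $k+(d+1)r\le2k$ profitable elements. Let $F\cup S'$ be the resulting set.

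The value of $\bar c$ outside $F$ changes by at most $r\big(\gamma_j-\sum_is_i(j)\gamma_i\big)=-r\delta$. Since $c\le\bar c$, we obtain a solution. The class indices of the inserted elements and those of the deleted profitable elements have equal sums. So we lose at most $\eps$ per deleted profitable element and $2\eps$ per insertion.
\end{proof}

Guess the integers $t_i=s_i(\one_{S'})\in\{-k,\dots,k\}$ for $i\in J_0$, and $\tau\in\{0,\eps,\dots,1\}$ with $\tau\le p(S')\le\tau+\eps$. Let $P$ be the intersection of the independent set polytopes of $(M_1/F)|E'$ and $(M_2/F)|E'$. Consider the system
\begin{equation}\label{eq:LP}
\begin{aligned}
&x\in P,\qquad s_i(x)=t_i\ \text{ and }\ x(K_i)\ge2r\quad\text{for all } i\in J_0,\\
&\bar c(x)\le\beta-c(F)-r\delta,\qquad\tau\le p(x)\le\tau+\eps .
\end{aligned}
\end{equation}
It is satisfied by $\one_{S'}$, and a vertex $x$ can be found in polynomial time by the ellipsoid method~\cite{GLS88}.

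\begin{lemma}\label{lem:repair}
Given a vertex $x$ of~\eqref{eq:LP}, we can find in polynomial time a solution of profit at least $p(F)+\tau-(2d+1)r\eps$.
\end{lemma}
\begin{proof}
At most $2d+2$ of the side constraints are tight, so $x$ lies on a face of $P$ of dimension at most $\mu=2d+2$. Let $\varphi(e)=\min\{1,p(e)/\eps\}$; then $\varphi(x)\le p(x)/\eps\le2k$. Apply Lemma~\ref{lem:round} to the $\mu$ functions $\bar c$, $p$, and, for $i\in J_0$, $s_i$ and $v\mapsto v(K_i)$. We obtain $X$ and $u\ge0$ with $\varphi(u)\le r$. In particular, $u(H)\le r$.

The numbers $z_i=s_i(u)=t_i-s_i(\one_X)$ are integers with $|z_i|\le r$. Moreover, $|X\cap K_i|=x(K_i)-u(K_i)\ge r$ for $i\in J_0$. We repair $F\cup X$ as follows. For each $i$ with $z_i<0$, delete $|z_i|$ elements of $X\cap K_i$. Then, for each $i$ with $z_i>0$, make $z_i$ insertions into class $i$. By~\eqref{eq:lin} and~\eqref{eq:count}, we have $|X\cap H|\le\sum_ii\,t_i\le k$. So there are never more than $2k+dr\le3k$ profitable elements, and Lemma~\ref{lem:pool} applies.

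\emph{Cost.} The repair increases $\bar c$ by at most $\sum_iz_i\gamma_i$. By~\eqref{eq:delta},
\[
\bar c(u)\ge\sum_{j\in J}\gamma_j\,u(K_j)\ge\sum_{i\in J_0}z_i\gamma_i-r\delta .
\]
Since $\bar c(X)=\bar c(x)-\bar c(u)$, the final set has cost at most $c(F)+\bar c(x)+r\delta\le\beta$.

\emph{Profit.} We have $p(e)\le j\eps+\eps\varphi(e)$ on $K_j$, and $p(e)=\eps\varphi(e)$ outside $H$. By~\eqref{eq:lin}, this gives $p(u)\le\eps\sum_ii\,z_i+r\eps$. The repair has at most $dr$ steps, and increases the profit by at least $\eps\sum_ii\,z_i-2dr\eps$. Since $p(X)=p(x)-p(u)$ and $p(x)\ge\tau$, the claim follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:BI}:}
There are $2^{O(k^2\log^2k)}$ choices for $F$, $J$, $(t_i)$ and $\tau$, and each is handled in time $\poly(|I|,k)$. By Lemmas~\ref{lem:structure}, \ref{lem:slackBI} and~\ref{lem:repair}, one of them yields a solution of profit $\OPT-O((d+1)r\eps)=\OPT-O(k^{-1}\log^3k)$. To achieve a given relative error $\eps_0$, choose $k=\Theta(\eps_0^{-1}\log^3(1/\eps_0))$. Then $k^2\log^2k=O(\eps_0^{-2}\log^8(1/\eps_0))$.\qed

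\section{The Algorithm for Linear Matroids}\label{sec:linear}

The main step is an exact algorithm. Its running time is quasi-polynomial in the weights, while the costs may be arbitrary numbers encoded in binary.

\begin{lemma}\label{lem:exact}
Let $M$ be a linear matroid on $m$ elements, with weights $w:E\to\{0,\dots,W\}$ and costs $c:E\to\mathbb Q$. In time $m^{O(\log m\cdot\log(W+2))}\poly(|I|)$ we can find a cheapest basis of weight $t$, for every $t$ that is the weight of some basis.
\end{lemma}

\subsection{Containers for Cheapest Bases}

Perturb the costs so that distinct subsets have distinct costs. Call a basis \emph{optimal} if it is the cheapest basis of its own weight. Let $s$ be the least positive integer with
\begin{equation}\label{eq:s}
(3/2)^s>sW+1 ,
\end{equation}
so that $s=O(\log(W+2))$. Let $\rho$ be the rank of $M$. We may assume that the representing matrix has $\rho$ rows.

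\begin{lemma}\label{lem:family}
If $\rho\ge s$, then in time $m^{O(s)}\poly(|I|)$ we can compute a family $\cH$ of $s$-element sets with $|\cH|\le(sW+1)\binom\rho s$ that contains every $s$-element subset of every optimal basis.
\end{lemma}
\begin{proof}
For $T\subseteq E$, let $v_T$ be the exterior product of the columns in $T$. For $|T|=s$ this is the vector of the $\binom\rho s$ minors of order $s$ of these columns. For each $t\in\{0,\dots,sW\}$, scan the $s$-element sets of weight $t$ in order of increasing cost. Put $T$ in $\cH$ if $v_T$ is not a linear combination of the vectors of the earlier sets of weight $t$. At most $\binom\rho s$ sets are selected for each $t$.

Let $B$ be an optimal basis, and suppose that an $s$-element set $T\subseteq B$ is not selected. Then $v_T=\sum_{T'}\alpha_{T'}v_{T'}$, where each $T'$ has the same weight as $T$ and is cheaper. Since $v_T\wedge v_{B\setminus T}\ne0$, some $T'$ satisfies $v_{T'}\wedge v_{B\setminus T}\ne0$. This means that $T'$ is disjoint from $B\setminus T$ and that $(B\setminus T)\cup T'$ is a basis. It has the same weight as $B$ and is cheaper, a contradiction.
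\end{proof}

\begin{lemma}\label{lem:container}
If $\rho\ge s$, then in time $m^{O(s)}\poly(|I|)$ we can compute at most $m^s$ sets, each of size at most $3\rho/2$, such that every optimal basis is contained in one of them.
\end{lemma}
\begin{proof}
Let $\deg(T)$ be the number of members of $\cH$ that contain $T$. For every set $T$ of size $j<s$ with $\deg(T)>0$, define
\[
C(T)=T\cup\Big\{e\notin T\ \Big|\ \deg(T+e)\ge\frac23\cdot\frac{s-j}{\rho-j}\cdot\deg(T)\Big\}.
\]
Since $\sum_{e\notin T}\deg(T+e)=(s-j)\deg(T)$, we have $|C(T)|\le j+\frac32(\rho-j)\le\frac32\rho$.

Suppose that an optimal basis $B$ is contained in none of these sets. By Lemma~\ref{lem:family}, every subset of $B$ of size at most $s$ has positive degree. Let $T_0=\emptyset$, and for $j<s$ obtain $T_{j+1}$ from $T_j$ by adding an element of $B\setminus C(T_j)$. Then
\[
1\le\deg(T_s)<|\cH|\cdot\prod_{j=0}^{s-1}\Big(\frac23\cdot\frac{s-j}{\rho-j}\Big)
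=\Big(\frac23\Big)^s\frac{|\cH|}{\binom\rho s}\le\Big(\frac23\Big)^s(sW+1),
\]
which contradicts~\eqref{eq:s}.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:exact}:}
A basis is optimal for $(M,w,c)$ if and only if its complement is optimal for $(M^*,w,-c)$, where $M^*$ is the dual matroid. The dual is linear and has rank $m-\rho$. Passing to it if necessary, we may assume $\rho\le m/2$.

If $\rho<s$, enumerate all bases. Otherwise compute the sets of Lemma~\ref{lem:container}, and recurse on $M|C$ for each such set $C$ of rank $\rho$. For each weight, return the cheapest basis found. This is correct, because a basis of $M|C$ is a basis of $M$, and an optimal basis of $M$ contained in $C$ is optimal in $M|C$.

Each call makes at most $m^s$ recursive calls, on at most $3\rho/2\le3m/4$ elements each. The depth is thus $O(\log m)$, and there are $m^{O(s\log m)}$ calls in total. Every matroid in the recursion is a minor of $M$ or of $M^*$. We compute its representation directly from the input matrix, so its entries have polynomial size.\qed

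\medskip
Lemma~\ref{lem:exact} also applies to independent sets in place of bases. Append the $\rho$ unit vectors as new columns of zero weight and zero cost. The independent sets of $M$ are exactly the intersections of $E$ with the bases of the new matroid.

\subsection{Reducing the Number of Elements}

To keep the dependence on $|I|$ polynomial, we apply Lemma~\ref{lem:exact} to only $\poly(k)$ elements. The non-profitable elements are handled by the parametric greedy argument of~\cite{RG96}.

\begin{lemma}\label{lem:greedy}
Given an instance of budgeted matroid independent set, we can list in polynomial time independent subsets of $E\setminus H$ such that one of them, $G$, has the following property. There is a solution $Y\cup L$ of profit at least $\OPT-\eps$ with $Y\subseteq H$, $L\subseteq G$ and $|G\setminus L|\le k$.
\end{lemma}
\begin{proof}
For $\lambda\ge0$, give each non-profitable element the value $p(e)-\lambda c(e)$, and add a marker $\star$ of value $0$. Let $\lambda$ decrease to $0$ from beyond all crossing points of these functions, and resolve each crossing by swaps of neighbors. This gives polynomially many orders $\pi_0,\dots,\pi_N$. Consecutive orders differ by one swap of neighbors, and both are non-increasing for a common $\lambda$. The order $\pi_0$ is non-increasing for all large $\lambda$, and $\pi_N$ is non-increasing for $\lambda=0$. We list the sets $G_i$ that the greedy algorithm selects in $M$ when it scans $\pi_i$ up to $\star$.

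Let $S$ be an optimal solution, $Y=S\cap H$, and $\beta'=\beta-c(Y)$. Let $L_i$ be the set selected by the same scan in $M/Y$. Greedy selects an element exactly when its predecessors do not span it. Hence $L_i\subseteq G_i$, and comparing ranks gives $|G_i\setminus L_i|\le|Y|\le k$.

We have $c(L_0)=0$ and $p(L_N)\ge p(S\setminus Y)$. If $c(L_N)\le\beta'$, take $L=L_N$. Otherwise choose $i$ with $c(L_i)\le\beta'<c(L_{i+1})$, and let $\lambda$ be the common parameter of $\pi_i$ and $\pi_{i+1}$. By the optimality of greedy,
\[
p(L_{i+1})\ge p(S\setminus Y)-\lambda c(S\setminus Y)+\lambda c(L_{i+1})\ge p(S\setminus Y).
\]
One swap of neighbors brings at most one new element into the greedy set. So $p(L_i)\ge p(S\setminus Y)-\eps$, and we take $L=L_i$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:linear}:}
Guess $G$, and let $Y,L$ be as in Lemma~\ref{lem:greedy}. Then $p(G)\le p(L)+k\eps\le2$. Thus $G^+=\{e\in G\mid p(e)>\eps^2\}$ has at most $2k^2$ elements. Let $T=G\setminus G^+$ and $q=2k^2+k$. The independent set $\Delta=Y\cup(L\cap G^+)$ has at most $q$ elements.

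In each fine class, run the greedy algorithm in order of non-decreasing cost, stopping if $q$ elements have been selected. Let $R$ be the union of the selected sets, so $|R|=O(k^4)$. Consider $b\in Y\setminus R$. The selected elements that precede $b$ in its fine class either span $b$, or are $q$ in number. In both cases one of them lies outside the span of $\Delta-b$, and can replace $b$ at no greater cost. Repeating this argument, we obtain an independent set $\Delta'\subseteq R\cup G^+$ with $|\Delta'|\le q$, $c(\Delta')\le c(\Delta)$ and $p(\Delta')\ge p(\Delta)-\eps$.

Let $w(e)=\lfloor p(e)/\eps^3\rfloor\le k^3$, and guess $w(\Delta')$. By Lemma~\ref{lem:exact}, we find a cheapest independent set $X\subseteq R\cup G^+$ of this weight in time $2^{O(\log^3k)}\poly(|I|)$. It satisfies
\[
c(X)\le c(\Delta),\qquad p(X)\ge p(\Delta')-q\eps^3\ge p(\Delta)-4\eps .
\]
In particular, $X$ is a solution, so $X\setminus G\subseteq H$ has at most $k$ elements.

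Let $T'$ be $T$ without its $k$ most expensive elements, or $T'=\emptyset$ if $|T|<k$. As $L$ misses at most $k$ elements of $T$, we have $c(T')\le c(L\cap T)$. The set $(X\cap G)\cup T'$ is independent. By the exchange property, all but at most $k$ elements of $T'$ can be added to $X$. The result has cost at most $c(\Delta)+c(L\cap T)\le\beta$, and profit at least
\[
p(\Delta)-4\eps+p(T)-2k\eps^2\ge\OPT-7\eps .
\]
This proves the first assertion.

For CST, guess the largest length $\ell^*$ of an edge in an optimal tree, and delete all longer edges. Give an edge of length $\ell$ the weight $\lfloor m\ell/(\eps\ell^*)\rfloor\le m/\eps$, or weight $0$ if $\ell^*=0$. Apply Lemma~\ref{lem:exact} to the graphic matroid. The cheapest tree with the same weight as the optimal tree respects the budget, and its length is at most $\OPT+\eps\ell^*\le(1+\eps)\OPT$.\qed

\section{Discussion}\label{sec:discussion}

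Our results stop short of optimal bounds in three places.

For BM the natural goal is an FPTAS, which we neither obtain nor rule out. The scheme of Section~\ref{sec:BM} spends exponential time on its guesses, and on finding a cheapest perfect matching of prescribed profit on $O(1/\eps)$ vertices. We do not know a subexponential algorithm for the latter task when costs are encoded in binary. We also do not know how to derandomize Theorem~\ref{thm:BM} within the same time bound.

For BI, the best possible exponent lies between $\Omega(\eps^{-1})$ and $\tilde O(\eps^{-2})$. Guessing the cheap elements in Lemma~\ref{lem:structure} resembles $3$-matroid intersection parameterized by the rank $k$. For that problem there is a similar gap, between $2^{\Omega(k\log k)}$ and $2^{O(k^2)}$~\cite{DKS24b,HW23}.

For linear matroids and CST, Theorem~\ref{thm:linear} brings the running time down to quasi-polynomial. A polynomial-time version of Lemma~\ref{lem:exact} would give an FPTAS for both.

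\appendix

\section{Omitted Proofs from Section~\ref{sec:BI}}\label{app:round}

\noindent{\bf Proof of Lemma~\ref{lem:round}:}
Delete the elements with $x_e=0$. Contract those with $x_e=1$; they are added to $X$ at the end. This passes to a face of the polytope, so we may assume that $0<x_e<1$ for all $n$ remaining elements. We will \emph{set aside} some elements. These do not enter $X$, and $u$ will be supported on them.

\medskip\noindent\emph{Reduction to paths.}
A set $T$ is \emph{tight} in $M_i$ if $x(T)=\rk_i(T)$. For $i=1,2$, compute a maximal chain of tight sets of $M_i$, starting at $\emptyset$, by submodular function minimization. By the uncrossing lemma for matroid polytopes, the incidence vectors of such a chain span those of all tight sets of $M_i$ (see~\cite{LRS11}). Call the differences of consecutive sets in the chain \emph{blocks}, and let $t_i$ be their number. The directions of the minimal face containing $x$ are exactly the vectors that sum to zero on all blocks of both chains. In particular, $n-t_1-t_2\le\mu$.

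The sum of $x$ over a block is a positive integer, so every block has at least two elements. Let $n_i$ be the number of elements that are not in a two-element block of $M_i$, and call these elements \emph{special}. Then $t_i\le(n-n_i)/2+n_i/3$, which gives $n_1+n_2\le6\mu$.

Let $\Gamma$ be the multigraph on the elements whose edges are the two-element blocks of both chains. Special elements have degree at most one, and the others have degree two. A cycle of $\Gamma$ alternates between blocks of the two matroids, so the vector alternating between $1$ and $-1$ along it sums to zero on all blocks. Hence $\Gamma$ has at most $\mu$ cycles. Set aside the special elements and one element of each cycle. At most $7\mu$ paths remain.

Any stable set of $\Gamma$ without special elements is common independent. Indeed, in $M_i$ it has at most one element in each block, and none outside the blocks. If $e$ lies in the block following the tight set $T$, then $\rk_i(T+e)\ge x(T+e)>\rk_i(T)$, so $e\notin\spn_i(T)$.

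Along each path, $x$ alternates between values $z\le\frac12$ and $1-z$. Call the two alternating sets of elements \emph{minor} and \emph{major}, respectively. The major elements of all paths have total $\varphi$-value at most $2\Phi$.

\medskip\noindent\emph{Rounding the paths.}
We maintain a vector $y\in[0,1]^E$, initially $x$, on which $f_1,\dots,f_\mu$ and $\varphi$ take the same values as on $x$. A \emph{piece} is a subpath $Q$ on which $y$ equals some $z_Q\in[0,1]$ on the minor elements and $1-z_Q$ on the major ones. To \emph{purify} a collection of disjoint pieces, fix all other coordinates of $y$, and move $(z_Q)$ to a vertex of the polytope defined by $0\le z_Q\le1$ and the $\mu+1$ equations. Afterwards at most $\mu+1$ pieces have fractional $z_Q$. These stay \emph{active}, and the others are \emph{frozen} for good.

First cut each path into consecutive pieces with $\varphi(Q)\le3\Phi+1$, such that every piece but the last has $\varphi(Q)>3\Phi$. Purify all these pieces. If $Q$ is not the last piece of its path, its minor elements have $\varphi$-value greater than $\Phi\ge\varphi(y)$, so $z_Q\ne1$. Consequently, at most $8\mu+1$ pieces have $z_Q>0$. Set aside the end elements of each of them, and shorten these pieces accordingly.

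Now perform $\lceil\log(3\Phi+1)\rceil$ rounds. In each round, set aside one element of every active piece $Q$, so that the two remaining subpaths have $\varphi$-value at most $\varphi(Q)/2$ each. Then purify these subpaths. After the last round every active piece has $\varphi(Q)\le1$, and we set aside all of its elements.

Let $X$ consist of the elements with $y_e=1$ that were not set aside, and let $u=y-\one_X\ge0$. Two adjacent elements that were not set aside lie either in one frozen piece, or in two of the initial pieces that both have $z_Q=0$. In both cases exactly one of them has $y_e=1$. Thus $X$ is stable in $\Gamma$ and has no special elements, so it is common independent. Finally, $u\le1$ is supported on the elements set aside. Hence
\[
\varphi(u)\le7\mu+2(8\mu+1)+(\mu+1)\big(\lceil\log(3\Phi+1)\rceil+1\big)=O(\mu\log\Phi).
\]
This completes the proof.\qed

\section{The Lower Bound}\label{app:LB}

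We hide one basis in a paving matroid, following the approach of~\cite{DKS24,DKS24b}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:LB}:}
Take $2\ell$ disjoint pairs of elements. In each pair, one element is red, with profit $2$ and cost $1$, and the other is blue, with profit $1$ and cost $0$. Let $\beta=\ell$, and let $M_2$ be the partition matroid that allows at most one element from each pair.

Let $\cT$ be the family of sets that contain exactly one element of every pair and exactly $\ell$ red elements. Then $|\cT|=\binom{2\ell}{\ell}$, and $|T\setminus T'|\ge2$ for distinct $T,T'\in\cT$. For $\Pi\subseteq\cT$, let $M_\Pi$ have as independent sets all sets of size at most $2\ell$, except the members of $\cT\setminus\Pi$.

This is a matroid. The exchange property needs checking only for independent sets $A,B$ with $|A|=2\ell$, $|B|=2\ell-1$ and $B\not\subseteq A$. Then $A\setminus B$ has two elements $e,f$, and $B+e$ and $B+f$ cannot both belong to $\cT$.

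Let $M_1=M_{\{T\}}$ for a uniformly random $T\in\cT$. Every solution $S$ has profit $|S|+c(S)\le3\ell$, with equality only for $S=T$. So with $\eps=1/(4\ell)$, an approximation scheme must output $T$ with probability at least $\frac12$. Until $T$ is queried, the oracle answers as it would for $M_\emptyset$. Hence an algorithm making $Q$ queries outputs $T$ with probability at most $(Q+1)/\binom{2\ell}{\ell}$. It follows that $Q=2^{\Omega(1/\eps)}$, while $|I|=\poly(1/\eps)$.\qed

\end{document}
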